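\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers,sort&compress]{natbib}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Z}{\mathcal{Z}}

\title{Why Learning Selects Max--Min Equilibria:\\ A Proof without Resistance Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the equilibrium-selection theorem of Wang and Wu for learning by belief testing in discounted Markov games. The theorem says that the stochastically stable states are exactly the consistent states at which the smallest transformed value is largest, and that these states are approximate equilibria. The existing proof classifies the recurrent classes of an unperturbed process, computes the resistances between them, and applies Young's tree theorem. We replace these steps by one change of clock. When the transition probabilities out of each state are divided by a suitable power of the noise parameter, they converge to irreducible rates on the whole state space, and the theorem follows from the balance equations. The argument also gives the leading asymptotic term of every stationary probability.
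\end{abstract}

\section{Introduction}
\label{sec:introduction}

We revisit the question of which equilibria of a finite discounted Markov game survive when players learn by testing their beliefs. Wang and Wu answered it with a max--min rule \cite[Theorem~1]{WangWu}. This is the main theorem of their paper, and their results on bounded recall and Cournot collusion are derived from it. We prove it in full without using the theory of regularly perturbed Markov chains.

In their dynamics, each player plays a smooth best response to a belief about the others and occasionally tests that belief against data. A rejected belief is redrawn at random. An accepted belief is redrawn with probability $\xi^{f_i(V_i)}$, where $\xi$ is small, $V_i$ is the value the player expects, and $f_i$ is a positive transformation. A state of this process is consistent if every belief is close to the policies actually played.

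We attach one number $m(z)$ to each state $z$. It equals $\min_i f_i(V_i)$ if $z$ is consistent, and zero otherwise. We show that, as $\xi\to0$, the stationary probability of $z$ is asymptotic to a positive constant times $\xi^{m^*-m(z)}$, where $m^*$ is the maximum of $m$ (Theorem~\ref{theorem:main}). Since consistent states exist (Proposition~\ref{prop:consistent}), this is the max--min rule.

The idea is that the time spent at a state is the number of visits multiplied by the length of a visit. A visit to $z$ lasts on the order of $\xi^{-m(z)}$ epochs. The numbers of visits to different states are all comparable. Indeed, the player who ends a visit may draw a belief that makes everyone's belief wrong, and then any state can come next. Selection is therefore decided by the length of a visit alone. To make this rigorous, we run the clock at $z$ faster by the factor $\xi^{-m(z)}$ and pass to the limit in the balance equations.

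\emph{Related literature.} Learning by hypothesis testing is due to Foster and Young \cite{FosterYoung}, and Jindani \cite{Jindani} used it to select efficient equilibria of two-player repeated games. Yang and Wu \cite{YangWu} obtained the max--min rule for normal-form games, and Wang and Wu \cite{WangWu} extended it to Markov games with noisy monitoring. These are the only proofs of the rule that we know. Both use Young's characterization of stochastic stability by trees of least resistance \cite{Young}, which in turn rests on the Markov chain tree formula.

Several general methods reduce the need to compare trees. Ellison \cite{Ellison}, Newton and Sawa \cite{NewtonSawa}, and Levine and Modica \cite{LevineModica} relate long-run probabilities to the cost of leaving a state, and the intuition above belongs to that line of work. Fudenberg and Imhof \cite{FudenbergImhof} compute limit distributions from a rescaled chain on the absorbing states. The change of clock itself is classical. The closest use of it that we know is by Wicks and Greenwald \cite[Lemma~3.2]{WicksGreenwald}, whose algorithm alternates state-dependent rescaling with the collapsing of classes; see also Betz and Le Roux \cite{BetzLeRoux}. These methods start from the class structure of the unperturbed process. Our observation is that, for the present dynamics, one explicit rescaling already has an irreducible limit, so no state has to be classified or eliminated. We use none of these results in the proof.

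\emph{Relationship with the proof in \cite{WangWu}.} We take two ideas about the dynamics from that proof, which follows \cite{YangWu}: the comparison with error-free tests, and the passage through a state at which all players are inconsistent. Both are proved again here. We dispense with the unperturbed process and the resistances (Lemma~6 there), the recurrent classes (Lemma~7), the minimization over paths (Lemma~8), the stochastic potentials, and Young's theorem (Lemma~9). For the existence and equilibrium property of consistent states we follow the plan of \cite[Proposition~1]{WangWu}, but a single inequality for $Q$-values replaces the successive estimates for Bellman operators, values, and $Q$-values. The outside results we use are Brouwer's theorem, the soft Bellman equations, and the fact that a positive stochastic matrix has a unique stationary distribution. The original proof needs all three as well.

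\section{Model}
\label{sec:model}

The setting and notation are those of \cite{WangWu}. A Markov game has a set $I$ of $n$ players, a finite state set $S$, finite action sets $A_i$, stage payoffs $u_i(s,a)$, transition probabilities $P(s'\mid s,a)$, a discount factor $\delta\in(0,1)$, and an initial distribution $\mu$. Put $\bar A:=\max_i|A_i|$ and $U_{\max}:=\max_{i,s,a}|u_i(s,a)|$.

Let $\Delta_i$ be the simplex over $A_i$. A stationary policy of player $i$ is a point $\pi_i\in\Delta_i^S$, and players randomize independently. The value of a profile $\pi$ to player $i$ is
\[
V_i(s,\pi):=\mathbb E_\pi\Bigl[\sum_{t\ge0}\delta^tu_i(s^t,a^t)\Bigm| s^0=s\Bigr],
\qquad V_i(\mu,\pi):=\sum_s\mu(s)V_i(s,\pi).
\]
When taking norms, we identify a profile with the list of its individual action probabilities $\pi_j(s,a_j)$.

\begin{definition}[$\epsilon$-stationary Nash equilibrium]
A profile $\pi$ is an $\epsilon$-stationary Nash equilibrium if $V_i(s,\pi_i',\pi_{-i})\le V_i(s,\pi)+\epsilon$ for all $i\in I$, $s\in S$, and $\pi_i'\in\Delta_i^S$. Equivalently, the inequality holds for every initial distribution.
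\end{definition}

A belief of player $i$ is a profile $b_i=(b_{ij})_{j\ne i}$ of stationary policies for the opponents. Given a positive integer $M$, let $\mathcal B_i$ be the finite set of beliefs whose entries are multiples of $1/M$. We write $U_i(s,a_i,b_i)$ and $P(s'\mid s,a_i,b_i)$ for the expected stage payoff and the transition probability when player $i$ takes action $a_i$ at $s$ and the opponents follow $b_i$. For $\sigma>0$, the regularized value $V_i^\sigma(s,\pi_i,b_i)$ is obtained from $V_i(s,\pi_i,b_i)$ by adding $\sigma$ times the Shannon entropy of $\pi_i(s^t)$ to the payoff at each stage $t$. The entropy lies in $[0,\log\bar A]$, so
\begin{equation}\label{eq:entropy}
0\le V_i^\sigma-V_i\le\frac{\sigma\log\bar A}{1-\delta},
\qquad
|V_i^\sigma|\le\overline V_\sigma:=\frac{U_{\max}+\sigma\log\bar A}{1-\delta}.
\end{equation}

\begin{definition}[Smooth best response]
The smooth best response $\Br_i^\sigma(b_i)$ is the stationary policy that maximizes $V_i^\sigma(s,\cdot,b_i)$ at all $s\in S$ simultaneously.
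\end{definition}

We use the following standard facts about entropy-regularized Markov decision processes \cite[Propositions~1--2 and Theorem~1]{Geist}. For every belief $b_i$, whether or not it lies in $\mathcal B_i$, this policy exists and is unique. If $v(s)$ is its regularized value and
\begin{equation}\label{eq:Q}
Q(s,a):=U_i(s,a,b_i)+\delta\sum_{s'}P(s'\mid s,a,b_i)\,v(s'),\qquad a\in A_i,
\end{equation}
then the soft Bellman equations hold:
\begin{equation}\label{eq:soft}
v(s)=\sigma\log\sum_{a}e^{Q(s,a)/\sigma},
\qquad
\Br_i^\sigma(b_i)(s,a)=\frac{e^{Q(s,a)/\sigma}}{\sum_{a'}e^{Q(s,a')/\sigma}}.
\end{equation}

\section{Learning Dynamics and Stochastically Stable Set}
\label{sec:algo}

Learning takes place on the finite set of \emph{belief-policy states}
\[
\Z:=\{(b,\pi): b_i\in\mathcal B_i\text{ and }\pi_i=\Br_i^\sigma(b_i)\text{ for all }i\}.
\]
Such a state is determined by its beliefs. Fix a tolerance $\tau>0$.

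\begin{definition}[Consistency]
Player $i$ is consistent at $z=(b,\pi)$ if $\max_s\|b_i(s)-\pi_{-i}(s)\|_2\le\tau$, and inconsistent otherwise. The set $\Z^\dagger$ of consistent states comprises the states at which all players are consistent.
\end{definition}

\subsection{Learning Dynamics}

Player $i$ has a testing probability $\gamma_i\in(0,1)$, a resampling kernel $\psi_i$ on $\mathcal B_i$ with all entries positive, and an increasing transformation $f_i$. As in \cite{WangWu}, the transformed values
\[
F_i(z):=f_i\bigl(V_i(\mu,\pi_i,b_i)\bigr),\qquad z=(b,\pi)\in\Z,
\]
are strictly positive. Given $\xi\in(0,1)$, an epoch that begins at $z=(b,\pi)$ runs as follows.

\textbf{Step 1 (Play).} The game is restarted from $\mu$ and played under $\pi$ for $T(\xi)$ stages. Each player records the game states, their own actions, and their own signals.

\textbf{Step 2 (Test).} The record of player $i$, together with $z$, determines a verdict that accepts or rejects $b_i$. The player consults this verdict with probability $\gamma_i$.

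\textbf{Step 3 (Belief Update).} A player who sees a rejection resamples, that is, draws a new belief from $\psi_i(\cdot\mid b_i)$. A player who sees an acceptance resamples with probability $\xi^{F_i(z)}$. All other beliefs are kept.

\textbf{Step 4 (Policy Update).} Each player adopts the smooth best response to the resulting belief.

The random choices in Steps 2 and 3 are independent of each other and of the records. The verdicts of different players may be correlated. The following are Assumptions 1, 2, 5, and 6 of \cite{WangWu}.

\begin{assumption}[Smoothness]\label{as:smooth}
There are constants $K_V,K_U,K_P>0$ such that, for all $i,s,a_i,\pi_i$ and all profiles $b_i,b_i'$ of opponents' stationary policies, with $d:=\|b_i-b_i'\|_\infty$,
\begin{gather*}
|V_i(s,\pi_i,b_i)-V_i(s,\pi_i,b_i')|\le K_Vd,\qquad
|U_i(s,a_i,b_i)-U_i(s,a_i,b_i')|\le K_Ud,\\
\|P(\cdot\mid s,a_i,b_i)-P(\cdot\mid s,a_i,b_i')\|_1\le K_Pd.
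\end{gather*}
\end{assumption}

\begin{assumption}[Parameters]\label{as:parameters}
Let $K_Q:=(K_U+\delta K_P\overline V_\sigma)/(1-\delta)$ and $K_{\Br}:=K_Q\sqrt{|S|\bar A}/2$. For the given accuracy $\epsilon>0$,
\[
\frac{\sigma\log\bar A}{1-\delta}\le\frac\epsilon2,\qquad
K_V\tau\le\frac\epsilon4,\qquad
M\ge\frac{|S|\,n\bar A}{\tau}\Bigl(1+\frac{nK_{\Br}}{\sigma}\Bigr).
\]
\end{assumption}

These two assumptions enter only through the next statement, which is Proposition~1 of \cite{WangWu}. We prove it in Appendix~\ref{appendix:prop}.

\begin{proposition}\label{prop:consistent}
Under Assumptions~\ref{as:smooth} and~\ref{as:parameters}, $\Z^\dagger\ne\varnothing$, and the policy profile of every consistent state is an $\epsilon$-stationary Nash equilibrium.
\end{proposition}

\begin{assumption}[Richness]\label{as:rich}
For every $(b,\pi)\in\Z$ and $i\in I$, some $\tilde b_i\in\mathcal B_i$ satisfies
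\[
\max_s\|\tilde b_i(s)-\pi_{-i}(s)\|_2>\tau
\quad\text{and}\quad
\max_s\|\Br_i^\sigma(\tilde b_i)(s)-b_{ji}(s)\|_2>\tau\ \text{ for all }j\ne i.
\]
\end{assumption}

If player $i$ alone switches to $\tilde b_i$, then \emph{every player is inconsistent at the resulting state}. For player $i$ this is the first inequality. For $j\ne i$ it follows from the second, because the error of $j$ about $i$ is a subvector of the error of $j$ about all opponents.

\begin{assumption}[Error control]\label{as:error}
At every $z\in\Z$, each player's verdict is wrong with probability at most $\xi^{\bar r}$, where $\bar r\ge1+\max_{w\in\Z}\sum_iF_i(w)$. A verdict is wrong if it rejects the belief of a consistent player or accepts that of an inconsistent player.
\end{assumption}

Wang and Wu also assume state reachability and identifiability of policies from signals (their Assumptions 3 and 4). Those conditions serve to construct a test that satisfies error control. Since error control is itself a hypothesis of their theorem, we can omit them.

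\subsection{Stochastically Stable Set Characterization}

The belief-policy states of successive epochs form a Markov chain on $\Z$, with transition matrix $P^\xi$. Whatever the verdicts, there is a positive probability that all players resample, and each $\psi_i$ has full support. So every entry of $P^\xi$ is positive, and the chain has a unique stationary distribution $\mu^\xi$.

\begin{definition}[Stochastic stability]
A state $z\in\Z$ is stochastically stable if $\mu_z^\xi$ converges to a positive limit as $\xi\to0$.
\end{definition}

A rejection leads to resampling with probability $1=\xi^0$. We can therefore treat rejection and exploration together by setting
\[
e_i(z):=\begin{cases}F_i(z)&\text{if $i$ is consistent at $z$},\\ 0&\text{otherwise},\end{cases}
\qquad m(z):=\min_{i\in I}e_i(z),\qquad m^*:=\max_{z\in\Z}m(z).
\]

\begin{theorem}\label{theorem:main}
Suppose Assumptions~\ref{as:smooth}--\ref{as:error} hold.

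\textup{(i) Stationary probabilities.} For every $z\in\Z$ there is a constant $c_z>0$ such that
\[
\mu_z^\xi=(c_z+o(1))\,\xi^{m^*-m(z)}\qquad\text{as }\xi\to0.
\]

\textup{(ii) Selection.} A state $z=(b,\pi)$ is stochastically stable exactly when $z\in\Z^\dagger$ and
\[
\min_{i\in I}f_i\bigl(V_i(\mu,\pi_i,b_i)\bigr)=\max_{(b',\pi')\in\Z^\dagger}\ \min_{i\in I}f_i\bigl(V_i(\mu,\pi_i',b_i')\bigr).
\]
The policy profile of each such state is an $\epsilon$-stationary Nash equilibrium. In particular, if every $f_i$ is the identity, the stochastically stable states are the maximizers of $\min_iV_i(\mu,\pi_i,b_i)$ over $\Z^\dagger$.
\end{theorem}

The proof is in Appendix~\ref{appendix:theorem}. Part (ii) is Theorem~1 of \cite{WangWu}. Part (i) adds the rate at which the other states disappear. For example, the stationary probability that some player is inconsistent has exact order $\xi^{m^*}$. The constants $c_z$ are found from one linear system that does not involve $\xi$, and they determine how the limiting mass is shared when several states attain the maximum.

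The proof uses little about the tests. It needs only that a wrong verdict at $z$ has probability $o(\xi^{m(z)})$, and it does not depend on how the data of an epoch are collected. It therefore also covers the repeated-game protocol of \cite[Section~4]{WangWu}, in which an epoch pools several runs of the game.

\section{Conclusion}

The max--min rule holds because all belief-policy states are visited comparably often, while the length of a visit is set by the player most likely to resample. A single change of clock separates these two effects. It gives the existence of the limit distribution and both directions of the characterization at once, and it treats consistent and inconsistent states in the same way. The likelihood ratio test and the Cournot application in \cite{WangWu} are separate results, which we have not reproved.

\appendix

\section{Proof of Proposition~\ref{prop:consistent}}
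\label{appendix:prop}

\noindent\textit{1. Lipschitz bound.}
Let $b_i,b_i'$ be any two beliefs, and let $(Q,v)$ and $(Q',v')$ be the corresponding quantities in \eqref{eq:Q}--\eqref{eq:soft}. Put $d:=\|b_i-b_i'\|_\infty$ and $D:=\|Q-Q'\|_\infty$. The first formula in \eqref{eq:soft} gives $\|v-v'\|_\infty\le D$. Subtracting the two instances of \eqref{eq:Q}, and using Assumption~\ref{as:smooth} and \eqref{eq:entropy}, we get
\[
D\le K_Ud+\delta K_P\overline V_\sigma d+\delta D,\qquad\text{that is,}\qquad D\le K_Qd.
\]
As a function of $Q(s,\cdot)$, each probability $p=\Br_i^\sigma(b_i)(s,a)$ in \eqref{eq:soft} has a gradient of $\ell_1$-norm $2p(1-p)/\sigma\le1/(2\sigma)$. Hence
\begin{equation}\label{eq:lipschitz}
\|\Br_i^\sigma(b_i)-\Br_i^\sigma(b_i')\|_\infty\le\frac{K_Q}{2\sigma}\|b_i-b_i'\|_\infty.
\end{equation}

\medskip\noindent\textit{2. Existence.}
By \eqref{eq:lipschitz} and Brouwer's theorem, there is a profile $\pi^\sigma\in\prod_i\Delta_i^S$ with $\pi_i^\sigma=\Br_i^\sigma(\pi_{-i}^\sigma)$ for all $i$. Round the partial sums of each distribution $\pi_i^\sigma(s)$ down to multiples of $1/M$. This gives a profile $x$ on the grid with $\|x-\pi^\sigma\|_\infty\le1/M$. Set $b_i:=x_{-i}\in\mathcal B_i$ and $\pi_i:=\Br_i^\sigma(b_i)$. Then $\|\pi-\pi^\sigma\|_\infty\le K_Q/(2\sigma M)$ by \eqref{eq:lipschitz}. For all $i$ and $s$,
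\[
\|b_i(s)-\pi_{-i}(s)\|_2\le\sqrt{n\bar A}\,\|x-\pi\|_\infty\le\frac{\sqrt{n\bar A}}{M}\Bigl(1+\frac{K_Q}{2\sigma}\Bigr)\le\tau,
\]
where the last step uses Assumption~\ref{as:parameters} and $K_{\Br}\ge K_Q/2$. Thus $(b,\pi)\in\Z^\dagger$.

\medskip\noindent\textit{3. Approximate equilibrium.}
Let $(b,\pi)\in\Z^\dagger$, and fix $i$, $s$, and a deviation $\pi_i'$. By \eqref{eq:entropy}, the optimality of $\pi_i$, and Assumption~\ref{as:parameters},
\[
V_i(s,\pi_i',b_i)\le V_i^\sigma(s,\pi_i',b_i)\le V_i^\sigma(s,\pi_i,b_i)\le V_i(s,\pi_i,b_i)+\epsilon/2.
\]
Since $\|b_i-\pi_{-i}\|_\infty\le\tau$, replacing $b_i$ by $\pi_{-i}$ changes each end of this chain by at most $K_V\tau\le\epsilon/4$. Therefore $V_i(s,\pi_i',\pi_{-i})\le V_i(s,\pi)+\epsilon$. \hfill$\square$

\section{Proof of Theorem~\ref{theorem:main}}
\label{appendix:theorem}

For distinct states $z=(b,\pi)$ and $w=(b',\pi')$, define the rescaled rate
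\[
R^\xi_{zw}:=\xi^{-m(z)}P^\xi_{zw}.
\]

\noindent\textit{1. The rates converge.}
With probability at least $1-n\xi^{\bar r}$, all $n$ verdicts in an epoch starting at $z$ are right. In that case the players resample independently, player $i$ with probability $\gamma_i\xi^{e_i(z)}$. Hence
\begin{equation}\label{eq:product}
P^\xi_{zw}=\prod_{i\in I}\Bigl[\bigl(1-\gamma_i\xi^{e_i(z)}\bigr)\mathbf 1\{b_i'=b_i\}+\gamma_i\xi^{e_i(z)}\psi_i(b_i'\mid b_i)\Bigr]+O(\xi^{\bar r}).
\end{equation}
Every factor converges as $\xi\to0$. Since $w\ne z$, some player $i$ has $b_i'\ne b_i$. That player's factor is a constant times $\xi^{e_i(z)}$, and $e_i(z)\ge m(z)$, so it still converges after division by $\xi^{m(z)}$. The error term is $o(\xi^{m(z)})$ because $\bar r>m(z)$. Thus $R^\xi_{zw}$ has a finite limit $R_{zw}\ge0$.

\medskip\noindent\textit{2. The limit is irreducible.}
Given any $z\in\Z$, choose $i$ with $e_i(z)=m(z)$. Let $\tilde z=(\tilde b,\tilde\pi)$ be the state in which player $i$ holds the belief $\tilde b_i$ of Assumption~\ref{as:rich} and the other beliefs are unchanged. Either $\tilde z=z$, or \eqref{eq:product} gives
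\[
R_{z\tilde z}\ge\gamma_i\psi_i(\tilde b_i\mid b_i)\prod_{j\ne i}(1-\gamma_j)>0.
\]
All players are inconsistent at $\tilde z$, so $e_j(\tilde z)=0$ for every $j$. For each $w=(b',\pi')\ne\tilde z$, \eqref{eq:product} then gives
\[
R_{\tilde zw}\ge\prod_{j\in I}\gamma_j\psi_j(b_j'\mid\tilde b_j)>0.
\]
So every state leads to every other along positive entries of $R$.

\medskip\noindent\textit{3. Balance equations.}
Let $\nu^\xi$ be the probability vector proportional to $(\xi^{m(z)}\mu_z^\xi)_{z\in\Z}$. Stationarity of $\mu^\xi$ says that $\sum_{z\ne w}\mu_z^\xi P^\xi_{zw}=\mu_w^\xi\sum_{z\ne w}P^\xi_{wz}$ for all $w$. The same equations hold with $(\nu^\xi,R^\xi)$ in place of $(\mu^\xi,P^\xi)$, because the powers of $\xi$ cancel. By Step 1, every limit point of $\nu^\xi$ as $\xi\to0$ is a probability vector $y$ that solves
\begin{equation}\label{eq:balance}
\sum_{z\ne w}y_zR_{zw}=y_w\sum_{z\ne w}R_{wz}\qquad\text{for all }w\in\Z.
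\end{equation}
By irreducibility there is only one such vector, and it is strictly positive. We recall the standard argument. A nonnegative solution that vanishes at $w$ also vanishes at each $z$ with $R_{zw}>0$, and hence everywhere by Step 2. So probability solutions are strictly positive. If $y,y'$ are two of them and $t:=\min_zy_z/y_z'$, then $y-ty'$ is a nonnegative solution with a zero entry. Thus $y=ty'$, and $t=1$.

Since the simplex is compact, $\nu^\xi$ converges to a strictly positive vector $\nu$. Inverting the definition of $\nu^\xi$ gives
\[
\mu_z^\xi=\frac{\nu_z^\xi\,\xi^{m^*-m(z)}}{\sum_{w\in\Z}\nu_w^\xi\,\xi^{m^*-m(w)}}.
\]
The denominator tends to $N:=\sum_{w:\,m(w)=m^*}\nu_w>0$. This proves (i), with $c_z=\nu_z/N$.

By (i), a state is stochastically stable exactly when it maximizes $m$. The function $m$ is zero outside $\Z^\dagger$ and equals $\min_iF_i>0$ on $\Z^\dagger$. By Proposition~\ref{prop:consistent}, $\Z^\dagger$ is nonempty. So the maximizers of $m$ are the maximizers of $\min_iF_i$ over $\Z^\dagger$, and by the same proposition their policy profiles are $\epsilon$-stationary Nash equilibria. This proves (ii). \hfill$\square$

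\end{document}
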